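\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\psq}{\mathfrak{psq}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\pe}{\mathfrak{pe}}
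\newcommand{\spe}{\mathfrak{spe}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\cur}{\mathfrak{cur}}
\newcommand{\vect}{\mathfrak{vect}}
\newcommand{\svect}{\mathfrak{svect}}
\newcommand{\tsvect}{\widetilde{\mathfrak{svect}}}
\newcommand{\ham}{\mathfrak{ham}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ttop}{\theta_{\mathrm{top}}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE\textsc{The Threefold Way of Super Holonomy}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Berger's classification of irreducible holonomy has been extended to
supermanifolds under the assumption that the holonomy algebra is a sum of
classical simple Lie superalgebras and a centre. We remove this assumption,
in every signature and in all sufficiently large dimensions. By our main
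result, the Threefold Theorem, the irreducible holonomy algebra of a
semi-Riemannian supermanifold which is not locally symmetric is either
classical, or a classical current algebra over a superpoint extended by all
vector fields, or an extension of an algebra of Cartan type acting on a bundle
of rank at most four. The proof rests on a lemma which localises the curvature
and its derivative on tangent spaces of orbits. As an application, the
classical list is complete in large dimension unless the even and odd
dimensions differ by at most eight.
\end{abstract}

\section{Introduction}

The holonomy group of a semi-Riemannian manifold records which geometric
structures are parallel. If it acts irreducibly and the manifold is not locally
symmetric, then by Berger's theorem it belongs to a short list
\cite{Ber55,Sim62}. Apart from the forms of $G_2$ and $\mathrm{Spin}(7)$, which
live in small dimensions, the list consists of the orthogonal, unitary and
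quaternionic series.

For supermanifolds, holonomy has been defined as a supergroup by Galaev
\cite{Gal09} and as a functor by Groeger \cite{Gro14}. The Comparison and
Twofold Theorems of \cite{Gro15} show that both lead to the same superalgebra
and the same invariant subspaces, so there is a single classification problem.
Galaev treated it for purely odd supermanifolds in \cite{Gal11}, and in
\cite{Gal12} for holonomy algebras which are direct sums of simple Lie
superalgebras of classical type and a centre of dimension at most one.
For Lie algebras such a decomposition follows from irreducibility. For
superalgebras it does not, as is pointed out in \cite{Gal12}. An irreducible
superalgebra may be of Cartan type, may have ideals
$\fs\otimes\Lambda(r)$ with a Gra{\ss}mann algebra $\Lambda(r)$, and may even be
solvable. Our main result makes no assumption of this kind.
We first state it informally.

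\begin{Thm}[Threefold Theorem]
\label{thmIntroThreefold}
In every signature and every sufficiently large dimension, the irreducible
holonomy algebra of a semi-Riemannian supermanifold which is not locally
symmetric is, after complexification, of one of three kinds.
\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item It is the super version of one of Berger's series.
\item It acts on the sections of a bundle over $\bC^{0|r}$, contains the
currents of an orthosymplectic, special periplectic or special linear algebra,
and induces all vector fields on $\bC^{0|r}$.
\item It acts on the sections of a bundle of rank at most four over
$\bC^{0|r}$, or on a subquotient, and induces an algebra of vector fields of
Cartan type.
\end{enumerate}
\end{Thm}

The second and third kinds require an almost exact balance between even and odd
directions. This gives the following consequence.

\begin{Cor}
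\label{corIntroUnbalanced}
In large dimension $n|2m$ with $|n-2m|>8$, only the classical series occur.
\end{Cor}

On the other hand, neither kind can be dropped by Berger's criteria.

\begin{Prp}
\label{prpIntroSharp}
Both (II) and (III) contain infinite series of non-symmetric Berger
superalgebras.
\end{Prp}

Let us say plainly what is not proved. We do not compute the bound on the
dimension, and we say nothing below it. Like Berger's original list, ours is a
necessary condition. We construct no metrics. In (II) with $r$ odd we leave the
trace part of the current algebra open, and in (III) we do not decide which of
the candidates satisfy Berger's criteria.

The division of irreducible linear superalgebras into induced, tensor product
and almost simple ones is familiar from the work of Kac, Cheng and
Shchepochkina \cite{Kac77,Che95,Shc99}. That K\"ahler curvature tensors give
Cartan prolongations is classical, see \cite{Gal12}. Our Support Lemma is
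related to the use of normal spaces of orbits by Simons and Olmos
\cite{Sim62,Olm05} and to the rank estimates of Schwachh\"ofer \cite{Sch01}.
The shape of (II) and (III) was suggested by the $L^2$-geometry of spaces of
submanifolds and of volume forms \cite{MM06,Don10}.

The article has the following structure. In Sec.~\ref{secThreefold}, we give
the precise form of Thm.~\ref{thmIntroThreefold} and divide it into an
imprimitive and a primitive half. Both are proved in Sec.~\ref{secSupport}.
Cor.~\ref{corIntroUnbalanced} and Prp.~\ref{prpIntroSharp} are treated in
Sec.~\ref{secApplications}. The results on Lie superalgebras which we quote
are stated in App.~\ref{secQuoted}.

\section{The Threefold Theorem}
\label{secThreefold}

In this section, we fix notation, formulate Thm.~\ref{thmIntroThreefold} as
Thm.~\ref{thmThreefold} and reduce it to Thm.~\ref{thmImprimitive} and
Thm.~\ref{thmPrimitive}.

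Subspaces are graded and vectors are homogeneous. Formulas are written as if
all elements were even, the Koszul signs being understood. The words symmetric
and skew are meant in the super sense. By $\dim$ we denote the total dimension,
and \emph{large} means greater than an absolute constant. For a space $E$ with
a non-degenerate symmetric or skew form, $\aut(E)$ is the algebra preserving
the form. It is $\osp(E)$ for an even symmetric form, $\osp^{sk}(E)$ for an even
skew form and $\pe(E)$ for an odd form. The $k$-th Cartan prolongation of
$\fg\subseteq\fgl(W)$ is denoted $\fg^{(k)}$.

Let $V$ carry an even non-degenerate symmetric form $\scal{\cdot}{\cdot}$ and
let $\fg\subseteq\osp(V)$. We consider the $\fg$-modules
\begin{align*}
\mR(\fg)&=\{R\in\Lambda^2V^*\otimes\fg\;:\;R(x,y)z+R(y,z)x+R(z,x)y=0\},\\
\mR^\nabla(\fg)&=\{S\in V^*\otimes\mR(\fg)\;:\;S_x(y,z)+S_y(z,x)+S_z(x,y)=0\}.
\end{align*}
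Every $R\in\mR(\fg)$ has the pair symmetry
$\scal{R(x,y)z}{w}=\scal{R(z,w)x}{y}$.

\begin{Def}
$\fg$ is a \emph{non-symmetric Berger superalgebra} if it is spanned by the
values of the elements of $\mR(\fg)$, and $\mR^\nabla(\fg)\neq0$.
\end{Def}

The holonomy algebra of a semi-Riemannian supermanifold which is not locally
symmetric has this property \cite{Gal09,Gal12}, and so has its
complexification. Suppose that the real holonomy representation is irreducible.
Its complexification is irreducible or a sum of two conjugate irreducible
submodules. If it has an isotropic irreducible submodule $W$, it equals
$W\oplus W^*$. Otherwise the two summands are non-degenerate and orthogonal.
The Bianchi identities then split the algebra into two conjugate ideals, one for
each summand, so the holonomy algebra is a complex irreducible algebra regarded
as a real one. It therefore suffices to work over $\bC$, as we do from now on,
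and to consider two types.
\begin{description}
\item[Type O.] $V$ is irreducible. We put $W=V$.
\item[Type K.] $V=W\oplus W^*$ with $W$ irreducible and $W$, $W^*$ isotropic.
\end{description}
In type K, pair symmetry gives $R(W,W)=R(W^*,W^*)=0$. By the Bianchi
identities, $R(\cdot,\alpha)\in\fg^{(1)}$ and
$S_{(\cdot)}(\cdot,\alpha)\in\fg^{(2)}$ for $\alpha\in W^*$, and likewise with
$W$ and $W^*$ interchanged. Thus $\mR^\nabla(\fg)\neq0$ implies
$\fg^{(2)}\neq0$ on one of the two summands, which we take to be $W$.

We turn to the non-classical algebras. Let $\Lambda=\Lambda(r)$ be the
Gra{\ss}mann algebra on $\theta_1,\ldots,\theta_r$, with maximal ideal $\fm$ and
$\ttop=\theta_1\cdots\theta_r$. Put $\vect(r)=\Der\,\Lambda$. Its simple
subalgebras of divergence-free, deformed divergence-free and Hamiltonian
fields are $\svect(r)$, $\tsvect(r)$ and $\ham(r)$. A subalgebra
$\fd\subseteq\vect(r)$ is \emph{transitive} if it preserves no proper non-zero
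ideal of $\Lambda$, that is, if its values span the tangent space at the origin.
We say that it is of \emph{Cartan type} if, moreover, its associated graded
algebra contains $\svect(r)$ or $\ham(r)$.

Let $U$ carry a non-degenerate symmetric form $(\cdot,\cdot)$ of parity $r$.
Berezin integration gives an even form $\scal{s}{s'}=\int(s,s')$ on
$U\otimes\Lambda$. For $\fa\subseteq\aut(U)$ we put
\[
\cur(\fa,r)=\{\xi+\tfrac12\dv\,\xi+\eta\;:\;\xi\in\vect(r),\
\eta\in\fa\otimes\Lambda\}\subseteq\osp(U\otimes\Lambda),
\]
and call $\xi$ the \emph{symbol} of such an operator.

\begin{Thm}[Threefold Theorem]
\label{thmThreefold}
There is a number $N$ with the following property. If $\fg\subseteq\osp(V)$ is
a non-symmetric Berger superalgebra of type O or K and $\dim V>N$, then one of
the following holds.
\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item $\fg$ is $\osp(V)$, or $\fgl(W)$, $\fsl(W)$, $\osp^{sk}(W)$ on
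$W\oplus W^*$, or $\osp^{sk}(E)\oplus\fsl(2)$ on $E\otimes\bC^2$.
\item $V=U\otimes\Lambda(r)$ with $\dim U\geq5$ and $r\geq1$, the symbols of
$\fg$ exhaust $\vect(r)$, and
$\fs\otimes\Lambda(r)\subseteq\fg\subseteq\cur(\fa,r)$ with
\begin{center}
\begin{tabular}{cccc}
type & $r$ & $\fs$ & $\fa$\\ \hline
O & even & $\osp(U)$ & $\osp(U)$\\
O & odd & $\spe(U)$ & $\pe(U)$\\
K & odd & $\fsl(U^+)$ & $\fgl(U^+)$
\end{tabular}
\end{center}
In the last row, $U=U^+\oplus U^-$ is a sum of two isotropic subspaces.
\item There is an algebra $\fd\subseteq\vect(r)$ of Cartan type such that
\begin{enumerate}
\item either $V=U\otimes\Lambda(r)$ with $\dim U\leq4$, and
$\fg\subseteq\cur(\aut(U),r)$ has symbol algebra $\fd$,
\item or $V$ is $F$, $F\oplus F^*$ or $F\otimes\bC^2$, where $F$ is the
non-trivial composition factor of a rank one $\fd$-module of densities, and
$\fg\subseteq\fd\oplus\bC\oplus\fsl(2)$ projects onto $\fd$. The summand
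$\fsl(2)$ is present only for $F\otimes\bC^2$.
\end{enumerate}
\end{enumerate}
\end{Thm}

The proof is organised by the associative algebras which $\fg$ normalises.

\begin{Lem}
\label{lemAlgebras}
Let $\fg$ act irreducibly on $W$ and normalise a unital subalgebra
$B\subseteq\End(W)$. Then $B\cong M\otimes\Lambda(r)$ with $M$ simple, and
$\fg$ acts transitively on the centre $\Lambda(r)$.

Suppose that $\fg$ preserves a non-degenerate form on $W$ and that $B$ is
stable under transposition. Then the centre consists of symmetric operators,
and for $r=0$ we have $B\cong\End(E)$ for a superspace $E$. In particular,
$\fg$ then has no non-zero abelian ideal.
\end{Lem}

\begin{proof}
Starting with a simple $B$-submodule $W_0$, put $W_{k+1}=W_k+\fg W_k$. Every
$X\in\fg$ induces $B$-linear maps $W_k/W_{k-1}\to W_{k+1}/W_k$. Hence $B$ has
only one simple module up to parity. A non-zero $\fg$-stable ideal $J$
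satisfies $JW=W$. It does not annihilate this simple module, so $J=B$. The first
claim now follows from Thm.~\ref{factBlock}.

Transposition is an automorphism of the centre which commutes with $\fg$. Its
$(-1)$-eigenspace is $\fg$-stable and lies in $\fm$, so it vanishes by
transitivity. If $M$ were of queer type and $r=0$, there would be an odd element
$\epsilon$ with $\epsilon^2=1$, unique up to sign, which commutes with $B$ in
the ungraded sense. Then $\epsilon^*=\pm\epsilon$ and
$1=(\epsilon^2)^*=-(\epsilon^*)^2=-1$. Finally, an abelian ideal lies in the
centre of the algebra it generates, so its elements are both symmetric and skew.
\end{proof}

\begin{Def}
We call $\fg$ \emph{imprimitive} if it normalises a supercommutative unital
subalgebra $A\neq\bC$ of $\End(W)$, which in type O is required to consist of
symmetric operators. Otherwise, $\fg$ is \emph{primitive}.
\end{Def}

In the next two theorems, $\fg$ is a non-symmetric Berger superalgebra of type
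O or K, and $\dim V$ is large.

\begin{Thm}
\label{thmImprimitive}
If $\fg$ is imprimitive, it is as in (II) or (III)(a).
\end{Thm}

\begin{Thm}
\label{thmPrimitive}
If $\fg$ is primitive, it is as in (I) or (III)(b).
\end{Thm}

Together they are the Threefold Theorem. Their proofs occupy the next section.

\section{The Curvature and its Support}
\label{secSupport}

\subsection{The Support Lemma}

An operator $X\in\osp(V)$ is \emph{supported on} a subspace $T$ if
$\scal{Xn}{n'}=0$ for all $n,n'\in T^\perp$. Equivalently,
$XT^\perp\subseteq T$, or $X\in T\wedge V$. Its rank is then at most $2\dim T$.
A \emph{weak curvature tensor} is a linear map $P:V\to\fg$ with
\[
\scal{P(x)y}{z}+\scal{P(y)z}{x}+\scal{P(z)x}{y}=0 .
\]
Every value of $P$ is supported on $(\ker P)^\perp$. Hence, if the values span a
space of dimension $m$, they have rank at most $2m$. By pair symmetry,
$R(v,\cdot)$ is a weak curvature tensor for $R\in\mR(\fg)$. It follows that a
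Berger superalgebra is spanned by operators of rank at most $2\dim\fg$. If
$V=\fg V$, we obtain
\begin{align}
\label{eqnBound}
\dim V\leq2(\dim\fg)^2 .
\end{align}

\begin{Lem}[Support Lemma]
\label{lemSupport}
Let $v,v'\in V$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For $R\in\mR(\fg)$, the values of $R(v,\cdot)$ are supported on $\fg v$.
\item For $S\in\mR^\nabla(\fg)$, the values of the weak curvature tensor
$S_v(v',\cdot)$ are supported both on $\fg v$ and on $\fg v'$.
\item Let $V$ be irreducible, and let $V^+$, $V^-$ be the highest and lowest
eigenspaces of an even semisimple element of $\fg$ with real eigenvalues. If
$\mR^\nabla(\fg)\neq0$, then $S_v(v',\cdot)\neq0$ for some $S$, $v\in V^+$ and
$v'\in V^-$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $n,n'\perp\fg v$. Pair symmetry gives $R(v,n)=R(v,n')=0$ for every
$R\in\mR(\fg)$. The first Bianchi identity gives $R(n,n')v=0$, so
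$\scal{R(v,y)n}{n'}=0$. This is (i), and it shows that the values of
$S_v(v',\cdot)$ are supported on $\fg v'$. The second Bianchi identity gives
\[
S_v(n,n')=-S_n(n',v)-S_{n'}(v,n)=0 ,
\]
and (ii) follows by pair symmetry.

The tensors in $V\otimes V$ which are annihilated by all $S$ form a proper
submodule. The elements of positive degree in $\fg$ kill $V^+$ and generate $V$
from $V^-$. The submodule generated by $V^+\otimes V^-$ therefore contains
$V^+\otimes V$, and so equals $V\otimes V$. This proves (iii).
\end{proof}

As a first use, we dispose of tensor products.

\begin{Lem}
\label{lemTensor}
Let $\fg$ be as in Thm.~\ref{thmThreefold}, with $\dim V$ large. Suppose that
$W=E\otimes E'$ with $\dim E\geq\dim E'\geq2$, and that $\fg$ normalises
$\End(E)$. In type O, suppose also that $\End(E)$ is stable under transposition.
Then $\fg$ is of type O, we may take $E'=\bC^{2|0}$, and
$\fg=\fg'\oplus\fsl(2)$ with $\fg'\subseteq\osp^{sk}(E)$ irreducible and
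$(\fg')^{(2)}\neq0$.
\end{Lem}

\begin{proof}
The derivations of $\End(E)$ are inner, so the elements of $\fg$ have the form
$X=X_1\otimes1+1\otimes X_2$. If $X_2$ is not a scalar, the rank of $X$ is at
least $\dim E$, which is large.

In type K, we enlarge $\fg$ to $\fgl(E)+\fgl(E')$. Let $v=e\otimes f$ and
$v'=e'\otimes f'$ be a highest and a lowest weight vector. They generate
$W\otimes W$, so $X=\tau(v,v')\neq0$ for some $\tau\in\fg^{(2)}$. By the
symmetry of $\tau$, the image of $X$ lies in $\fg v\cap\fg v'$, which is spanned
by $e\otimes f'$ and $e'\otimes f$. Hence $X_2$ is a scalar, and the image
contains some $x\otimes E'\neq0$. This is a contradiction.

In type O, the form is a product of forms on $E$ and $E'$, and
$\fg\subseteq\aut(E)\oplus\aut(E')$. Suppose that $\dim E'\geq3$. We enlarge
$\fg$ to this sum and choose $v,v'$ as before. By the Support Lemma, there is a
weak curvature tensor $P\neq0$ whose values $X$ satisfy
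\[
(X_1a,a')(b,b')+(a,a')(X_2b,b')=0\qquad
(a,a'\in e^\perp,\ b,b'\in f^\perp),
\]
and the same with $e',f'$. The two terms have opposite symmetry in $a,a'$, and
the forms on $e^\perp$ and $f^\perp$ are non-zero. So $X_1$ is supported on both
$\bC e$ and $\bC e'$. Thus $X_1\in\bC\,e\wedge e'$, and likewise
$X_2\in\bC f\wedge f'$. The values of $P$ then have rank at most four, which
forces $X_2=0$. They now span a line and have rank at most two, whereas
$X_1\otimes1$ has rank at least three.

Hence $\dim E'=2$. As $\aut(E')$ is irreducible, it is $\fsl(2)$, and we may
take $E'$ even. For $R\in\mR(\fg)$, pair symmetry gives
\[
R(e_1\otimes h,e_2\otimes h)=(e_1,e_2)\,\Phi(h)
\]
with $\Phi(h)\in\fg$ quadratic in $h\in E'$. Given $e_3$, choose
$e_1,e_2\perp e_3$ with $(e_1,e_2)\neq0$. The Bianchi identity shows that
$\Phi(h)$ kills $e_3\otimes h$. It follows that
$\Phi(h)=c(R)\,h^2\in S^2E'=\fsl(2)$ for a constant $c(R)$. By pair symmetry,
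the $\fsl(2)$-component of $R(e_1\otimes h_1,e_2\otimes h_2)$ is
$c(R)(e_1,e_2)h_1h_2$. Since $\fg$ is an irreducible Berger superalgebra, some
$c(R)$ is non-zero. So $\fg$ contains $\fsl(2)$ and equals $\fg'\oplus\fsl(2)$.
With the same choice of $e_1,e_2$, the second Bianchi identity gives
$c(S_{e_3\otimes h_3})=0$. Thus $\mR^\nabla(\fg')=\mR^\nabla(\fg)\neq0$, where
$\fg'$ is of type K on $E\oplus E$. This yields $(\fg')^{(2)}\neq0$.
\end{proof}

\subsection{Proof of the Imprimitive Case}

We prove Thm.~\ref{thmImprimitive}. Choose $A$ minimal. In type K, let it act on
$W^*$ by transposition, so that it is symmetric on $V$ in either type. By
Lem.~\ref{lemAlgebras}, $A=\Lambda(r)$ with $r\geq1$, and $\fg$ induces a
transitive algebra $\fd\subseteq\vect(r)$.

Let $\fg^0$ be the stabiliser of $\fm$. It contains the even part of $\fg$, and
$T=\fg/\fg^0$ is the tangent space at the origin. A $\fg^0$-invariant subspace
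of $T$ corresponds to an intermediate subalgebra of $\fg$, and hence to an
invariant subalgebra of $A$. So $T$ is irreducible, by minimality.

Put $U=V/\fm V$. The canonical map from $V$ to the module coinduced from the
$\fg^0$-module $U$ is $A$-linear. It is injective by irreducibility of $W$ and
surjective by Nakayama's lemma. Thus $V=U\otimes\Lambda$. Since $A$ is
symmetric, the form is the integral of an $A$-bilinear one, which we make
constant by a change of trivialisation. Then $\fg\subseteq\cur(\fa,r)$, where
$\fa=\aut(U)$ in type O, and $\fa=\fgl(U^+)$ with $U^+=W/\fm W$ in type K.
We put $\fs=[\fa,\fa]$.

For $X\in\fg$ we write
\[
(Xs)(0)=\xi_X\cdot s+\varphi_X\,s(0),
\]
where $\xi_X\in T$ is the value of the symbol and $\xi_X\cdot s$ is the
derivative of $s$ at the origin. For $X\in\fg^0$, the operator $\varphi_X$ is
the sum of a scalar, which is half the divergence of the symbol at the origin,
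and an element of $\fa$. These elements form a subalgebra $\fh\subseteq\fa$. It
is irreducible on $U$, respectively $U^+$, since a submodule would coinduce a
submodule of $W$. For $X=R(s,s')$, we write $\xi(s,s')$ and $\varphi(s,s')$.

Let $I=\fg\cap(\fa\otimes\Lambda)$, filtered by order of vanishing. Brackets
with $\fg$ induce all partial derivatives on $\gr\,I$. We shall also use that a
$\fd$-stable space of vector fields vanishing at the origin is zero.

\medskip\noindent\emph{Step 1: $\dim U\leq4$.}
Here $r$ is large. The vectors $v$ such that $R(v,\cdot)$ takes values in $I$
for all $R$ form a submodule. It is proper by the Berger property, so it does
not contain $\fm^rV$, which generates $V$. Hence some $X=R(v,y)$ with
$v\in\fm^rV$ has a symbol $\xi\neq0$. We have $\fg v\subseteq\fm^{r-1}V$ and
$(\fm^{r-1}V)^\perp=\fm^2V$. The Support Lemma gives
$X\fm^2V\subseteq\fm^{r-1}V$. Taking commutators with $a\in A$, we find
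$\xi(a)\fm^2\subseteq\fm^{r-1}$, so $\xi(a)\in\fm^{r-3}$. Thus $\gr\,\fd$ has a
non-zero component of degree at least two. As $T$ is irreducible, $\fd$ is of
Cartan type by Thm.~\ref{factConsistent}. This is (III)(a).

\medskip\noindent\emph{Step 2: the symbol of the curvature.}
From now on $\dim U\geq5$. We identify $U$ with the constant sections and
evaluate the Bianchi identity at the origin. Let $a,a',a''\in\fm$. For
$s=au$, $s'=a'u'$ and $s''=\theta_iu''$ it reads
\[
\xi(s,s')\cdot s''+\xi(s',s'')\cdot s+\xi(s'',s)\cdot s'=0 .
\]
Choosing $u''$ outside the span of $u,u'$ shows that $\xi$ vanishes on
$\fm V\times\fm V$. For the arguments $u$, $a'u'$, $a''u''$ it reads
\begin{align}
\label{eqnSecond}
\varphi(a'u',a''u'')u=\xi(u,a''u'')(a')\,u'-\xi(u,a'u')(a'')\,u''.
\end{align}
In type K, the left hand side vanishes if $u',u''$ both lie in $U^+$ or both in
$U^-$. Taking them independent, we get $\xi(U,\fm V)=0$.

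In type O, the operator (\ref{eqnSecond}) has rank at most two. Its scalar part
is zero, because an eigenspace of a skew operator for a non-zero eigenvalue is
isotropic and $\dim U\geq5$. So it is skew, with image in the span of $u',u''$.
The covector $\xi(\cdot,a'u')(a'')$ therefore lies in the span of $(u',\cdot)$
and $(u'',\cdot)$ for every $u''$ independent of $u'$. Hence it is a multiple of
$(u',\cdot)$. Skewness further says that the factor is unchanged when $(a',u')$
and $(a'',u'')$ are exchanged. Consequently, the factor is independent of $u'$
and depends only on the differentials of $a'$ and $a''$ at the origin.
In both types we arrive at
\begin{align}
\label{eqnSymbol}
\xi(s,s')=\sigma\big((s,ds')-(ds,s')\big)+\omega(s,s')
\qquad\text{at the origin},
\end{align}
with $\sigma:T^*\to T$ and $\omega\in\Lambda^2U^*\otimes T$, and with $\sigma=0$
in type K. By the Berger property, $(\sigma,\omega)\neq0$ for some $R$. We write
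$\sigma_i$, $\omega_i$ for the components along $\theta_i$.

Take $u,w$ with $(u,w)\neq0$ and put $X_i=R(\theta_iu,\ttop w)\in\fg$. By pair
symmetry, $\scal{X_is}{s'}$ is a fixed non-zero multiple of
$\xi(s,s')(\theta_i)$. So, up to a factor, $X_i$ has the symbol
$\ttop\sigma_i$, and it equals $\ttop\otimes\omega_i$ if $\sigma=0$.

The next two steps establish
\begin{align}
\label{eqnGoal}
\fd=\vect(r),\qquad\gr_0I\supseteq\fs .
\end{align}

\medskip\noindent\emph{Step 3: $\sigma\neq0$ for some $R$.}
This is type O. By (\ref{eqnSecond}), $\fh$ contains $u'\wedge u''$ for all
independent $u',u''$, so $\fh\supseteq\fs$. Moreover, $\fd$ contains $\ttop t$
for some $t\neq0$ in $T$, and hence for all $t$ by irreducibility of $T$.
Repeated differentiation gives $\fd=\vect(r)$.

The algebra $\fs$ is simple, and every non-zero ideal of $\fh$ contains it. So
(\ref{eqnGoal}) holds unless $\gr_0I=0$, that is, $I=0$. In that case
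$\fg\cong\vect(r)$ and $\fs\cong\fsl(r)$. This leaves only $\so(6)$ with $r=4$,
which is excluded as $\dim V$ is large.

\medskip\noindent\emph{Step 4: $\sigma=0$ for all $R$.}
Let $\Omega$ be the span of all $\omega_i$, for all $R$. It is non-zero and
$\fh$-stable, and $\ttop\otimes\Omega\subseteq I$. Differentiating gives
$\Omega\subseteq\gr_0I$, so $\Omega$ is an ideal of $\fh$. Consider the symbol
of $R(as,s')$ minus $a$ times the symbol of $R(s,s')$, for $a\in A$. These
fields span a $\fd$-stable space and vanish at the origin, so they are zero.
Thus the symbol of $R$ is $A$-bilinear. It follows that $\fd$ is an $A$-module,
and $\fd=\vect(r)$ by transitivity.

By bilinearity, the symbol of $R(u,\theta_iu'')$ vanishes at the origin and has
divergence $\omega_i(u,u'')$ there. Fixing $i$ and $u''$, we can therefore write
\[
\varphi(u,\theta_iu'')=\psi(u)+\tfrac12\omega_i(u,u''),\qquad\psi(u)\in\fh .
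\]
The Bianchi identity for $u,u',\theta_iu''$ reads
\begin{align}
\label{eqnFirst}
\omega_i(u,u')\,u''=\varphi(u,\theta_iu'')u'-\varphi(u',\theta_iu'')u .
\end{align}
As for the Levi-Civita connection, this has a unique skew solution $\psi$.
Identifying skew operators with $2$-forms, one checks by substitution that
$2\psi(u)=\Psi(u,u'')-(u,u'')\,\omega_i$, where
\begin{align}
\label{eqnPsi}
\Psi(u,u'')=\omega_i(u,\cdot)\wedge(u'',\cdot)
-\omega_i(u'',\cdot)\wedge(u,\cdot).
\end{align}
Hence $\Psi(u,u'')\in\fh$ for all $u,u''$.

\emph{Type O.} Let $Y\in\Lambda^2U$ annihilate the space of $2$-forms $\fh$. We
contract it with (\ref{eqnPsi}) and regard $Y$ and $\omega_i$ as endomorphisms.
This gives $Y\omega_i=\pm\omega_iY$, where the sign, beyond the Koszul sign,
depends only on the parity of $r$. So $Y$ commutes with
$\Omega'=[\Omega,\Omega]$. Dually, $[\Omega',\fa]\subseteq\fh$. By
Lem.~\ref{lemAlgebras}, $\fh$ has no abelian ideals, so $\Omega'\neq0$. Put
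\[
\fh_0=\fh,\qquad\fh_{k+1}=\{X\in\fh_k\;:\;[X,\fa]\subseteq\fh_k\}.
\]
These are ideals of $\fh$ with $[\fh_k,\fh_l]\subseteq\fh_{k+l}$, and
$\fh_1\supseteq\Omega'$. The sequence cannot reach zero, since its last non-zero
term would be abelian. So it stabilises at a non-zero ideal of $\fa$, and
$\fh\supseteq\fs$. Then $\Omega\supseteq\fs$, and (\ref{eqnGoal}) holds.

\emph{Type K.} For $u,u''\in U^+$, the form $\Psi(u,u'')$ lives on
$U^-\times U^-$. As it lies in $\fgl(U^+)$, it vanishes. Since $\dim U^+\geq3$,
this forces $\omega_i(u,\cdot)=\lambda_u(u,\cdot)$ for every $u\in U^+$.
Otherwise we could choose $(u'',\cdot)$ outside the plane spanned by these two
covectors. The factor $\lambda_u$ has parity $r$, and the sign rule turns
(\ref{eqnPsi}) into
\[
0=\big(\lambda_u+(-1)^r\lambda_{u''}\big)\,(u,\cdot)\wedge(u'',\cdot).
\]
Choose $R$ and $i$ with $\omega_i\neq0$. Using $\dim U^+\geq3$ again, we see
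that $r$ is odd and that $\lambda_u$ is constant.

So on $U^-\times U^+$ every $\omega_i$ is a multiple of the pairing. The kernel
of the pairing $W^*\otimes W\to\Lambda$ is a $\fg$-submodule. The symbols of all
$R$ on it vanish at the origin, and hence identically. In particular,
$R(u,\theta_iu'')\in I$ for orthogonal $u\in U^-$ and $u''\in U^+$. By
(\ref{eqnFirst}), its value at the origin acts on $U^+$ by
$u'\mapsto\omega_i(u,u')u''$. These rank one operators generate $\fsl(U^+)$,
which proves (\ref{eqnGoal}).

\medskip\noindent\emph{Step 5: conclusion.}
The space $\gr_1I\subseteq T^*\otimes\fa$ is stable under $\fs$ and $\fg^0$. Now
$\fs$ is perfect and is simple modulo its centre, and $T^*$ is irreducible. So
either $\gr_1I\supseteq T^*\otimes\fs$, or $\gr_1I$ consists of scalar
operators. In the first case, brackets give
$\gr[I,I]\supseteq\Lambda\otimes\fs$. Therefore $[I,I]=\fs\otimes\Lambda$, and
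we are in case (II).

In the second case, differentiation shows that all elements of $I$ vanishing at
the origin are scalar on $U$, respectively $U^+$. Hence $J=[I,I]$ is, modulo
scalar functions, isomorphic to $\fs$ modulo its centre. The odd derivations of
this simple algebra are inner (Thm.~\ref{factSimple}). So there are odd elements
$X_1,\ldots,X_r\in\fg$ whose values span $T$ and which commute with $J$ modulo
scalar functions. They commute with $[J,J]$.

An $A$-linear operator commuting with all $X_i$ is determined by its value at
the origin. The associative algebra generated on $W$ by the ideal $[J,J]$ is
therefore isomorphic to $\End(U)$, respectively $\End(U^+)$. Thus $W$ is a tensor
product as in Lem.~\ref{lemTensor}, with one factor of dimension at least three
and the other of dimension $2^{r-1}|2^{r-1}$. That lemma excludes this, and
Thm.~\ref{thmImprimitive} is proved.\hfill$\square$

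\subsection{Proof of the Primitive Case}

We begin with prolongations, which govern type K and the quaternionic series.

\begin{Prp}
\label{prpProlongation}
Let $\fg\subseteq\fgl(W)$ be irreducible, with $\fg^{(2)}\neq0$ and $\dim W$
large. Suppose that no ideal of $\fg$ generates an associative algebra with
centre $\neq\bC$. Then $(\fg,W)$ is as in (a), (b) or (d) of
Thm.~\ref{factGradings}.
\end{Prp}

\begin{proof}
Consider the prolongation $W\oplus\fg\oplus\fg^{(1)}\oplus\ldots$, with the
grading element adjoined. Every non-zero ideal is graded and contains $W$. Let
$L$ be the ideal generated by $W$. It is non-abelian, since
$L_0\supseteq[W,\fg^{(1)}]\neq0$. By Thm.~\ref{factBlock}, its completion is
$S\hat\otimes\mO$, with $S$ simple and with graded centroid $\mO$. The
prolongation acts on $\mO$ without invariant ideals, and its negative part
$W\subseteq L$ acts trivially. Hence $\mO$ has no elements of positive degree.

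The degree zero part $\mO_0$ acts faithfully on $W$ and lies in the centre of
the algebra generated by $L_0$. So $\mO_0=\bC$. Suppose that $\mO\neq\bC$. Then
$\mO_{<0}L$ is a non-zero ideal of $L$. It meets $W$ in a non-zero
$\fg$-submodule and therefore contains $W$. The simple quotient $S$ then has no
negative degrees and is concentrated in degree zero. It follows that $L_1=0$ and
$[\fg^{(2)},W]=0$, a contradiction.

So $L$ is simple, and $\fg^{(2)}$ acts on it by non-zero derivations of degree
two. Thm.~\ref{factGradings} applies, and its case (c) is excluded by
hypothesis.
\end{proof}

The next two lemmas treat almost simple algebras. In both, $\fg$ is a primitive
non-symmetric Berger superalgebra of type O with $\dim V$ large, and
$\fs\subseteq\fg\subseteq\Der\,\fs$ for a simple ideal $\fs$ which acts
irreducibly. By (\ref{eqnBound}), $\dim\fs$ is large, so $\fs$ belongs to one of
the infinite series of Thm.~\ref{factSimple}.

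\begin{Lem}
\label{lemClassical}
If $\fs$ is a Lie algebra or of classical type, then $\fg=\osp(V)$.
\end{Lem}

\begin{proof}
The algebra $\fs$ is one of $\fsl(m|n)$, $\psl(n|n)$, $\osp(m|2n)$, $\spe(n)$ and
$\psq(n)$, where a Lie algebra is allowed. Let $\fk$ be a largest simple ideal of
its even part. This is a classical Lie algebra of large rank $l$, and
$\dim V\leq Cl^4$ for an absolute constant $C$, by (\ref{eqnBound}). Weights
refer to $\fk$ and are written in the usual coordinates $\epsilon_j$. By Weyl's
dimension formula, the weights of $V$ are integer vectors with $|\mu|_1\leq4$.
For $\fk$ of type A, this holds after adding a multiple of $(1,\ldots,1)$. The
weights of $\fg$ satisfy $|\alpha|_1\leq2$.

Let $\lambda$ be a weight of $V$ of maximal Euclidean length. We call the
coordinates outside its support \emph{fresh}, and we let $\fk'\subseteq\fk$ be
the classical subalgebra on the fresh coordinates.

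Suppose that $|\lambda|_1\geq2$. A weight vector of $V$ is called \emph{remote
from $\alpha$} if its weight $\mu$ is supported on the fresh coordinates,
satisfies $|\mu|_1\geq2$, and has a non-zero coordinate outside the support of
$\alpha$. We claim the following.
\begin{itemize}
\item[$(*)$] Let $X\in\fg$ have a weight $\alpha$ with a non-zero fresh
coordinate. If $X$ kills all vectors remote from $\alpha$, then $X=0$.
\end{itemize}
Suppose that $X\neq0$. From the matrix description of each of the five series,
there is $X'\in\fs$ such that $[X,X']$ is a root vector of $\fk'$, with a root
$\gamma=\pm\epsilon_j\pm\epsilon_{j'}$. The module $V$ has a weight with at least
two non-zero coordinates. The Weyl group moves it to a weight $\mu$ on the fresh
coordinates which has exactly one non-zero coordinate in $\{j,j'\}$, satisfies
$(\mu,\gamma)<0$, and has another non-zero coordinate outside the support of
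$\alpha$. Then $\scal{[X,X']w}{w'}\neq0$ for suitable $w,w'$ of weights $\mu$ and
$-\mu-\gamma$. But both vectors are remote from $\alpha$, so $Xw=Xw'=0$ and this
product vanishes. This proves $(*)$.

The weight spaces of $\pm\lambda$ are the extreme eigenspaces of the element of
$\fk$ dual to $\lambda$. By the Support Lemma, there are $v,v'$ of weights
$\lambda,-\lambda$ and a weak curvature tensor $P\neq0$, which we may take to be
a weight vector, with values in the space $\fp$ of elements supported on both
$\fg v$ and $\fg v'$.

By maximality of $\lambda$, the algebra $\fk'$ kills $v$ and $v'$. For the same
reason, the fresh part of any weight of $\fg v$ or $\fg v'$ has norm
$|\cdot|_1\leq1$. A common weight $\lambda+\alpha=-\lambda+\beta$ with non-zero
fresh part would give $2|\lambda|_1\leq2$. So the weights of $\fg v\cap\fg v'$
have no fresh coordinates.

The space $\fp$ is a sum of weight spaces and is stable under $\fk'$. Let
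$X\in\fp$ have weight $\alpha$, and let $w$ be remote from $\alpha$. Then $w$ is
orthogonal to $\fg v$ and $\fg v'$, so $Xw\in\fg v\cap\fg v'$. As the weight of
$Xw$ has a non-zero fresh coordinate, $Xw=0$. By $(*)$, the weights of $\fp$ have
no fresh coordinates. Hence $\fp$ commutes with $\fk'$.

Let $V^\mu$ denote the weight spaces of $\fk'$. They are preserved by the values
of $P$. For $y\in V^\nu$, $z\in V^\mu$ and $z'\in V^{-\mu}$ with $\nu\neq\pm\mu$,
the cyclic identity gives $\scal{P(y)z}{z'}=0$. For $\mu\neq0$, the Weyl orbit of
$\mu$ has more than two elements. Since $P(y)$ commutes with $\fk'$, it therefore
kills every $V^\mu$ with $\mu\neq0$.

Choose a weight vector $y$ with $P(y)\neq0$, and let $X'\in\fs$ have a weight
with a non-zero fresh coordinate. Then $(*)$ applies to $[P(y),X']$, which must
vanish. Such elements $X'$ generate an ideal of $\fs$, and hence all of it. So
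$P(y)$ commutes with $\fs$ and is zero, a contradiction.

Thus $\lambda=\pm\epsilon_1$. For $\psq(n)$, all weights are congruent modulo the
root lattice, so $V$ is not self-dual. For $\spe(n)$ and for Lie algebras, the
highest weight is that of the standard module or its dual. In the remaining
cases, let $\delta$ be any non-zero weight of the standard module of the other
factor. The odd root vectors of weights $\pm(\epsilon_2-\delta)$ kill the weight
space of $\lambda$, and so does their bracket. Hence the highest weight with
respect to a full Cartan subalgebra is again that of the standard module or its
dual. Among these modules, only the orthosymplectic one carries an even
invariant form.
\end{proof}

\begin{Lem}
\label{lemCartan}
If $\fs$ is one of $\vect(n)$, $\svect(n)$, $\tsvect(n)$ and $\ham(n)$, then
$\fg$ is as in (III)(b), with $V=F$.
\end{Lem}

\begin{proof}
Here $n$ is large and $\fg\subseteq\vect(n)$. Let $\fg^0\supset\fg^1$ be the
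subalgebras of fields vanishing at the origin to first and second order. The
elements of $\fg^1$ are ad-nilpotent, so they act nilpotently on $V$. Indeed, the
semisimple part of an even one commutes with $\fg$ and is a skew scalar. Let
$T$ be the tangent space at the origin. It suffices to identify $V$ as an
$\fs$-module. By Schur's lemma, the action of $\fg$ is then determined up to
scalars.

\emph{The first three series.} Let $U$ be an irreducible quotient of
$V/\fg^1V$. Then $V$ embeds in the module $U\otimes\Lambda$ of tensor fields.
Suppose that the latter is irreducible in the sense of Thm.~\ref{factModules}.
Then $V=U\otimes\Lambda$ and $\fg^1V=\fm V$. The dual is a module of tensor
fields as well, and the isomorphism $V\to V^*$ is coinduced from the map it
induces on the quotients by $\fg^1$. It is therefore $\Lambda$-linear. So
$\Lambda$ acts by symmetric operators, contrary to primitivity.

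Hence, as an $\fsl(n)$-module, $U$ is an ordinary symmetric power $S^kT$ or
$S^kT^*$, where we ignore the parity of $T$. The weights of $S^kT\otimes\Lambda$
are represented by non-negative integer vectors $x$ with
$\sum_i\max(x_i-1,0)\leq k$. The weight $-j\epsilon_1$ has such a representative
only if $(n-1)(j-1)\leq k$. Thus
\begin{align}
\label{eqnSymmetricPowers}
S^jT^*\text{ does not occur in }S^kT\otimes\Lambda
\quad\text{if }(n-1)(j-1)>k,
\end{align}
and likewise with $T$ and $T^*$ exchanged. Now $V$ is self-dual, so it contains
both $U$ and $U^*$. Therefore $k\leq1$, and $V$ contains neither $S^2T$ nor
$S^2T^*$.

For $k=0$, we are done. For $k=1$, we restrict to the divergence-free algebra
$\fs'$, which is $\svect(n)$ or $\tsvect(n)$. If $V$ consists of $1$-forms, then
$dV=0$, because a non-zero submodule of the $2$-forms contains $S^2T^*$. So
$V\subseteq d\Lambda\cong\Lambda/\bC$. For $\fs=\vect(n)$, stability of $V$
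excludes a twist by densities.

If $V$ consists of vector fields, then $V\cap\fs'$ is an ideal of $\fs'$. As
$\fs'$ is simple and contains $S^2T$, this ideal is zero. That is impossible
for $\fs'=\svect(n)$, since a non-zero submodule then contains a constant field.
For $\fs=\tsvect(n)$, the divergence embeds $V$ in $\Lambda$.

\emph{The Hamiltonian series.} Let $M$ be an irreducible $\fg^0$-submodule killed
by $\fg^1$, and let $v\in M$ be a highest weight vector for $\so(n)$. Put
$t=\dim\fg v$. Then $t\leq\dim\so(n)v+n+1$. The vectors $x$ with $R(x,\cdot)=0$
for all $R$ form a proper submodule, so $R(v,\cdot)\neq0$ for some $R$. By the
Support Lemma, the space of elements of $\fg$ supported on $\fg v$ is non-zero.

This space is stable under $\fg^1$ and under a Borel subalgebra of $\so(n)$.
Bracketing with these, we find that it contains the field with Hamiltonian
$\ttop$, or the field $X$ whose Hamiltonian is the highest weight vector of
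degree $n-1$. As $X$ is the bracket of the former with a constant field, it has
rank at most $4t$ in either case.

Let $\fq\subseteq\so(n)$ be spanned by the $(n-3)$-fold brackets of $X$ with
constant fields. It is the stabiliser of a null vector. Since $\fg^1M=0$, we have
\[
X\partial_{i_1}\cdots\partial_{i_{n-3}}w
=\pm[\ldots[X,\partial_{i_1}],\ldots,\partial_{i_{n-3}}]\,w\qquad(w\in M).
\]
So the image of $X$ contains $\fq M$. By highest weight theory, $\fq M$ has
codimension at most one in $M$. Therefore
\[
\dim M\leq4\big(\dim\so(n)v+n+1\big)+1 .
\]
For large $n$, this first limits $M$ to tensors of degree at most two. In degree
two, $\dim M\geq n(n-1)/2$ while $\dim\so(n)v\leq2n$. So $M$ is trivial or
standard. By Thm.~\ref{factModules}, $M$ determines $V$ up to parity. The trivial
$M$ gives the trivial module, and the standard one gives the non-trivial
composition factor of $\Lambda$.
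\end{proof}

\begin{proof}[Proof of Thm.~\ref{thmPrimitive}]
\emph{Type K.} Prp.~\ref{prpProlongation} applies. Case (a) gives $\fsl(W)$ or
$\fgl(W)$, and case (d) gives (III)(b).

In case (b), $\fg$ preserves a form up to scale. Recall two facts on an element
$\tau$ of the first prolongation of such a conformal algebra, with scalar part
$f\in W^*$. If the form is skew, antisymmetrising $(\tau(x)y,z)$ gives
$f\wedge(\cdot,\cdot)=0$, and so $f=0$. If the form is symmetric, $f=0$ implies
$\tau=0$, by the uniqueness of the Levi-Civita connection.

For an even skew form, the values of the curvature tensors thus have no scalar
part, and $\fg=\osp^{sk}(W)$ by the Berger property. An odd form is skew on one
of $W$, $W^*$ and symmetric on the other. The first fact, applied on one side,
and the second, applied on the other, give $\mR(\fg)=0$. So odd forms do not
occur.

\emph{Type O.} Let $\fs$ be a minimal ideal of $\fg$. By primitivity and
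Lem.~\ref{lemAlgebras}, it generates an algebra $\End(E)$ with $\dim E\geq2$, so
that $V=E\otimes E'$.

If $\dim E'\geq2$, Lem.~\ref{lemTensor} gives $\fg=\fg'\oplus\fsl(2)$ with
$(\fg')^{(2)}\neq0$. An ideal of $\fg'$ is an ideal of $\fg$. By primitivity and
Lem.~\ref{lemAlgebras}, it generates an algebra with centre $\bC$. So
Prp.~\ref{prpProlongation} applies to $\fg'$. As $\fg'$ preserves an even skew
form, we obtain $\osp^{sk}(E)\oplus\fsl(2)$ or (III)(b).

If $\dim E'=1$, then $\fs$ acts irreducibly, and it has no abelian ideals by
Lem.~\ref{lemAlgebras}. By Thm.~\ref{factBlock}, it is simple. Its centraliser in
$\fg$ is zero, so $\fg\subseteq\Der\,\fs$. Lem.~\ref{lemClassical} and
Lem.~\ref{lemCartan} complete the proof.
\end{proof}

\section{Applications of the Threefold Theorem}
\label{secApplications}

We start with the precise form of Cor.~\ref{corIntroUnbalanced}. Its conclusion
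is that of the theorem in \cite{Gal12}, but the hypothesis on the algebra is
replaced by one on the dimension.

\begin{Cor}
Let $M$ be a connected semi-Riemannian supermanifold of dimension $n|2m$, with
irreducible holonomy and not locally symmetric. If $n+2m>2N$ and $|n-2m|>8$,
its holonomy algebra is a real form of an algebra in (I), or a type O algebra in
(I) regarded as a real one.
\end{Cor}

\begin{proof}
In (II) and (III)(a), the even and odd dimensions of $V$ agree. In (III)(b), the
module $F$ arises from a rank one module by removing at most two
one-dimensional factors. So the two dimensions of $V$ differ by at most four.
Regarding $V$ as a real space doubles this.
\end{proof}

In particular, the conclusion holds whenever $|n-2m|$ is large. By the Comparison
Theorem of \cite{Gro15}, both the corollary and Thm.~\ref{thmThreefold} apply
equally to the algebra of coefficients of the holonomy functor at a topological
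point.

We finally prove Prp.~\ref{prpIntroSharp}.

\begin{Prp}
The algebras $\cur(\fa,r)$ in all three rows of (II) are non-symmetric Berger
superalgebras. So is $\svect(r)$, for $r$ even and large, acting on the
non-trivial composition factor $F$ of $\Lambda(r)$.
\end{Prp}

\begin{proof}
Extend the curvature tensors of $\fa$ on $U$, and their derivatives,
$\Lambda$-multilinearly, and multiply them by arbitrary functions. This shows
that $\mR^\nabla\neq0$ and that the curvature values span $\fa\otimes\Lambda$.

It remains to produce all symbols. Let $\partial$ be a constant field and
$\omega\neq0$ a $2$-form on $U$. In the last row, take for $\omega$ the pairing
of $U^+$ with $U^-$. Define $\Psi$ by (\ref{eqnPsi}), put
$J(s,t)=(s,\partial t)-(\partial s,t)$, and set
\[
R(s_1,s_2,s_3,s_4)=\int\omega(s_1,s_2)J(s_3,s_4)+J(s_1,s_2)\omega(s_3,s_4)
-\Psi\big(\partial(s_1\wedge s_2)\big)(s_3,s_4).
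\]
As a form in $s_3,s_4$, this belongs to an element of $\cur(\fa,r)$ whose symbol
is a non-zero multiple of $\omega(s_1,s_2)\partial$. In the last row this uses
that $\Psi$ vanishes on $U^\pm\times U^\pm$, since $r$ is odd. These symbols span
$\vect(r)$.

To check the Bianchi identity, write $p_j$ for $\partial$ acting on $s_j$, so
that $p_1+p_2+p_3+p_4=0$ under the integral. In the cyclic sum over $1,2,3$, the
coefficients of $\omega(s_1,s_2)(s_3,s_4)$ and of $(s_1,s_2)\omega(s_3,s_4)$ are
\[
(p_4-p_3)+(p_2+p_3)+(p_1+p_3)=0,\qquad(p_2-p_1)-(p_2+p_3)+(p_1+p_3)=0 .
\]
The other terms follow by cyclic symmetry.

For $\svect(r)$, the module $F$ consists of the functions of integral zero
modulo constants, with the form $\int ab$. For a bivector field $B$, the form
$\int B(dc,dd)$ belongs to the divergence-free field $\dv\,B$. Hence a constant
tensor $Q\neq0$ on $T^*$ with the symmetries of a curvature tensor, or of its
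derivative, gives a non-zero element
\[
\int Q(da,db,dc,dd)\in\mR(\svect(r))\quad\text{or}\quad
\int Q(da,db,dc,dd,de)\in\mR^\nabla(\svect(r)).
\]
The first formula is an odd counterpart of Donaldson's curvature formula in
\cite{Don10}. The curvature values span an ideal, and $\svect(r)$ is simple.
\end{proof}

\appendix

\section{Results Quoted on Lie Superalgebras}
\label{secQuoted}

All algebras are complex. The first result is the super version of the theorems
of Block and Cartan--Guillemin, see \cite{Kac77,Che95,FK02}.

\begin{Thm}
\label{factBlock}
A finite-dimensional superalgebra with non-zero product and without proper
non-zero ideals stable under all derivations is $S\otimes\Lambda(r)$ with $S$
simple. A non-abelian minimal closed ideal of a linearly compact Lie
superalgebra is $S\hat\otimes\mO$. Here $S$ is simple and the centroid $\mO$ is
an algebra of formal power series in finitely many even and odd variables, on
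which the Lie superalgebra acts without proper non-zero invariant ideals.
\end{Thm}

The next two results are from \cite{Kac77}.

\begin{Thm}
\label{factSimple}
Apart from algebras of bounded dimension, a finite-dimensional simple Lie
superalgebra is one of $\fsl(m|n)$, $\psl(n|n)$, $\osp(m|2n)$, $\spe(n)$,
$\psq(n)$, $\vect(n)$, $\svect(n)$, $\tsvect(n)$ and $\ham(n)$. The odd
derivations of the simple members of the first four series are inner. The
derivations of the last four are induced by $\vect(n)$.
\end{Thm}

\begin{Thm}
\label{factConsistent}
A graded transitive subalgebra of $\vect(r)$ whose degree zero part is
irreducible on the degree $-1$ part, and whose degree two part is non-zero,
contains $\svect(r)$ or $\ham(r)$ in suitable coordinates.
\end{Thm}

For the following, see \cite{BL83,Sha81,Ser05}. The statement for $\tsvect(n)$
follows from that for $\svect(n)$ by passing to associated graded modules.

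\begin{Thm}
\label{factModules}
Let $n$ be large and let $U$ be an irreducible $\fgl(n)$- or $\fsl(n)$-module.
The module $U\otimes\Lambda(n)$ of tensor fields is irreducible over $\vect(n)$,
$\svect(n)$ and $\tsvect(n)$, unless $U$ restricts on $\fsl(n)$ to a symmetric
power of the standard module or its dual. In the irreducible case, the fields
vanishing to second order map it onto $\fm\,(U\otimes\Lambda(n))$.

An irreducible finite-dimensional $\ham(n)$-module is determined, up to parity,
by the irreducible $\so(n)$-module of vectors killed by the positive part.
\end{Thm}

The last statement is read off from the classification of simple Lie
superalgebras, their derivations and their gradings, given in \cite{Kac77} in
the finite-dimensional case and in \cite{Kac98,CK06} in the
infinite-dimensional one. The algebras concerned are $\spe(n)$ and the vectorial
series $W$, $S$, $H$, $K$, $HO$, $SHO$, $KO$, $SKO$ and $SKO^\sim$.

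\begin{Thm}
\label{factGradings}
Let $L=\bigoplus_{k\geq-1}L_k$ be a simple graded Lie superalgebra with
finite-dimensional components and a non-zero derivation of degree two. Let
$\fg\supseteq L_0$ be an algebra of derivations of degree zero which acts
irreducibly on $W=L_{-1}$. If $\dim W$ is large, one of the following holds.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\fg\supseteq\fsl(W)$.
\item $W$ carries an even skew form or an odd form, and $\fg$ lies between
$[\aut(W),\aut(W)]$ and the algebra preserving the form up to scale.
\item $W=U\otimes\Lambda(r)$ with $r\geq1$, and an ideal of $\fg$ generates the
associative algebra $\End(U)\otimes\Lambda(r)$.
\item $L_0$ is $\vect(r)$, $\svect(r)$ or $\tsvect(r)$, the module $W$ is the
non-trivial composition factor of a rank one module of densities, and
$\fg\subseteq\vect(r)\oplus\bC$.
\end{enumerate}
\end{Thm}

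\end{document}
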